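\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Direct Implementation with Evidence\\ without Normality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{BCS2024} show that every measurable social choice function is Nash implementable in a direct revelation mechanism, provided that each agent can present all of his evidence at once (normality). We remove this hypothesis and strengthen the conclusion. For any hard evidence structure and two or more agents, measurability is necessary and sufficient for direct implementation, even in coarse correlated equilibrium. Their assumption of bounded utilities, in contrast, cannot be removed. Outside a trivial case, no finite mechanism works for all utilities, and no direct mechanism works with arbitrarily small transfers. We also characterize, for any evidence structure and two or more agents, direct implementation with a balanced budget and implementation by finite mechanisms with arbitrarily small transfers.
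\end{abstract}

\section{Introduction}

A supplier delivers a machine with two components, and an arbitrator should award the full price only if both are sound. The supplier and the buyer know the condition of the machine. The supplier can demonstrate any sound component, but the hearing leaves time for only one demonstration. Whatever he shows when both components are sound, he could also have shown with a defective machine. Can the arbitrator design a one-shot procedure in which every equilibrium leads to the right price?

When preferences do not reveal the state, a designer can prescribe different outcomes in two states only if some agent's evidence differs between them. This is the \emph{measurability} condition of \citet{BL2012}, and the arbitrator's rule satisfies it. \citet{BCS2024}, henceforth BCS, prove that measurability suffices for mixed-strategy Nash implementation in a \emph{direct revelation mechanism}, where each agent sends one state claim and one article of evidence. Their theorem assumes \emph{normality}, which says that one article can convey everything an agent is able to prove. The limit on hearing time violates normality. For such cases, BCS use an indirect mechanism which asks for two articles, and a condition stronger than measurability which the arbitrator's rule fails.

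We show that normality is unnecessary (Theorem \ref{main}). For any evidence structure, every measurable social choice function is implemented by a deterministic direct mechanism with three simple transfers. The mechanism gives the right outcome and no transfers in every coarse correlated equilibrium, and hence in every mixed Nash equilibrium. The idea is that an agent who cannot present all his articles can still randomize over them. The other agents then cannot safely understate his evidence, and a charge keeps them from overstating it. If the designer also insists that a pure equilibrium exist, a condition due to \citet{KT2012} is necessary. We show that it suffices for direct implementation with three or more agents (Theorem \ref{pure}).

BCS also assume that transfers can be large relative to a known bound on utilities. It is natural to hope that this assumption can be dropped as well. We prove that it cannot, unless the outcome can be read off any evidence the agents might present (Theorem \ref{lower}). In all other cases, the number of messages must grow without bound as the transfers shrink.

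Finally, we determine what can be done with balanced transfers (Theorem \ref{balance}), and with small transfers when the mechanism is finite but not direct (Theorem \ref{small}). The table lists the necessary and sufficient conditions. The three conditions other than measurability are defined in Sections \ref{sec:BB} and \ref{sec:small}. No entry assumes normality.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Mechanism & Transfers & Two agents & Three or more agents\\ \hline
direct & unrestricted & measurability & measurability\\
direct & balanced & Condition (B) & measurability\\
finite & arbitrarily small & Condition (D) & measurability\\
direct & arbitrarily small & self-evidence & self-evidence\\ \hline
\end{tabular}
\end{center}

Section \ref{sec:model} sets up the model. Section \ref{sec:mech} proves the main theorem and then treats pure equilibria and budget balance. Section \ref{sec:small} studies small transfers, and Section \ref{sec:lit} compares the results with earlier work. Proofs omitted from the text are in the Appendix.

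\section{Model}\label{sec:model}

\subsection{Environment}

We use the model of BCS. There are agents $\mathcal I=\{1,\dots,I\}$ with $I\ge2$, a finite set of states $S$, and a set of outcomes $A$. In state $s$, agent $i$ gets $v_i(a,s)+\tau_i$ from outcome $a$ and transfer $\tau_i$, where $v_i:A\times S\to[0,1]$. Agents maximize expected utility, and the state and $v=(v_i)_{i\in\mathcal I}$ are common knowledge among them. The designer knows neither. Her objective is a social choice function (SCF) $f:S\to A$.

\subsection{Evidence}

In state $s$, agent $i$ has a nonempty \emph{endowment} $\E_i(s)$ of articles of evidence, and he presents one of them. Let $\E_i=\bigcup_s\E_i(s)$. An article is identified with the set of states in which it is available, so that for $E\in\E_i$,
\[
E\in\E_i(s)\iff s\in E .
\]
The article $E$ \emph{refutes} $s$ if $s\notin E$. No available article refutes the true state. The article $S$, if the agent has it, represents silence. We write $N=\max_{i,s}|\E_i(s)|$. A \emph{selection} $e$ specifies an article $e_i(s)\in\E_i(s)$ for every $i$ and $s$.

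The evidence structure is \emph{normal} if the tightest article $E_i^*(s)=\bigcap_{E\in\E_i(s)}E$ belongs to $\E_i(s)$ for all $i$ and $s$. We do not assume normality.

\subsection{Illustrating Example}\label{sec:example}

In the arbitration, let $S=\{s^a,s^b,s^{ab}\}$, where the superscript lists the sound components. The two demonstrations are $E^a=\{s^a,s^{ab}\}$ and $E^b=\{s^b,s^{ab}\}$. The endowments are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Agent/State & $s^a$ & $s^b$ & $s^{ab}$\\ \hline
Supplier (agent 1) & $\{S,E^a\}$ & $\{S,E^b\}$ & $\{S,E^a,E^b\}$\\ \hline
Buyer (agent 2) & $\{S\}$ & $\{S\}$ & $\{S\}$\\ \hline
\end{tabular}
\end{center}
The SCF awards the full price at $s^{ab}$ and a reduced price otherwise. Normality fails because $\{s^{ab}\}$ is not an article.

\subsection{Measurability and Implementation}

Write $s\sim t$ if $\E_i(s)=\E_i(t)$ for every $i$.

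\begin{definition}
An SCF $f$ is measurable if $s\sim t$ implies $f(s)=f(t)$.
\end{definition}

A \emph{mechanism} gives agent $i$ a message set $M_i=C_i\times\E_i$, where $C_i$ is a finite set of cheap-talk messages. It assigns to each $m\in M=\prod_iM_i$ a finitely supported lottery $g(m)$ over $A$ and transfers $\tau_i(m)$. It is \emph{deterministic} if all these lotteries are degenerate, and it is a \emph{direct revelation mechanism} if $C_i=S$ for all $i$. In state $s$ it induces a finite game with action sets $M_i(s)=C_i\times\E_i(s)$ and payoffs
\[
U_i(m)=v_i(g(m),s)+\tau_i(m).
\]
Functions of $m$ are extended to mixed strategies by taking expectations. A distribution $\mu$ on $M(s)=\prod_iM_i(s)$ is a \emph{coarse correlated equilibrium} if $\mathbb E_\mu[U_i(m)]\ge\mathbb E_\mu[U_i(m_i',m_{-i})]$ for all $i$ and all $m_i'\in M_i(s)$. Every mixed Nash equilibrium and every correlated equilibrium is one.

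\begin{definition}\label{def:impl}
A mechanism Nash-implements $f$ if, for every $v$, every $s$, and every mixed-strategy Nash equilibrium at $s$, each profile $m$ in its support satisfies $g(m)=f(s)$ and $\tau_i(m)=0$ for all $i$. It implements $f$ in coarse correlated equilibrium if the same holds for every coarse correlated equilibrium.
\end{definition}

The first notion is Definition 3 of BCS. The second implies the first.

When the true state is $s^*$, we call a claim $t$ \emph{accurate about} agent $j$ if $\E_j(t)=\E_j(s^*)$. A claim is a \emph{lie} if it is inaccurate about some agent.

\section{Implementing Mechanism}\label{sec:mech}

\begin{theorem}\label{main}
For any evidence structure and any $I\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is measurable;
\item[(ii)] some mechanism Nash-implements $f$;
\item[(iii)] some deterministic direct revelation mechanism implements $f$ in coarse correlated equilibrium.
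\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii). If $s\sim t$ and utilities are state independent, a mechanism induces the same game at $s$ and $t$. This game has a Nash equilibrium, so (ii) implies (i). We now fix a measurable $f$ and construct the mechanism in (iii).

\subsection{Message Space and Outcome}

Agent $i$ sends $m_i=(s_i,E_i)\in S\times\E_i$. The outcome is $g(m)=f(s_1)$.

\subsection{Transfers}

Fix any $L>1$. For each ordered pair of distinct agents $(i,j)$, agent $i$ receives three transfers. The first is a prize for refutation, paid by the agent whose claim is refuted:
\[
\tau^1_{ij}(m)=6LN\big(\one\{s_j\notin E_i\}-\one\{s_i\notin E_j\}\big).
\]
The second charges $i$ for every article that his claim attributes to $j$. He is credited for every article that $j$'s own claim attributes to $j$:
\[
\tau^2_{ij}(m)=3L\big(|\E_j(s_j)|-|\E_j(s_i)|\big).
\]
The third fines $i$ if he disagrees with $j$ about $i$'s own endowment:
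\[
\tau^3_{ij}(m)=-L\cdot\one\{\E_i(s_i)\ne\E_i(s_j)\}.
\]
Let $\tau_{ij}=\tau^1_{ij}+\tau^2_{ij}+\tau^3_{ij}$ and $\tau_i=\sum_{j\ne i}\tau_{ij}$. If no claim is a lie, then the outcome is correct and every $\tau_{ij}$ is zero, whichever articles are presented.

\subsection{Proof Sketch}

A claim can be inaccurate about another agent in two ways. It can \emph{invent} an article that he does not have, or \emph{omit} one that he has. Each invention costs $3L$. Each omission saves $3L$, but if the other agent draws his article uniformly at random, it costs at least $6L$ in expected prizes. So agents should describe each other accurately, and $\tau^3$ then makes them describe themselves accurately.

In the example, suppose both parties claim $s^{ab}$ when the state is $s^a$. The buyer gains $3L$ by claiming $s^a$, and the supplier is then fined unless he follows. If the state is $s^{ab}$ and the supplier randomizes uniformly, the same move by the buyer is refuted with probability $1/3$ and does not pay.

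Agents need not randomize uniformly in an arbitrary equilibrium. To deal with this, we add up the gains that the agents would get by switching, one at a time, to the true claim and a random article. The prizes paid before the switch cancel in this sum, so the articles originally presented do not matter.

\subsection{Proof of Implementation}

Fix $v$ and the true state $s^*$. Call a strategy $\sigma_i^*$ \emph{diligent} if it claims $s^*$ and refutes each state $t$ with probability at least $|\E_i(s^*)\setminus\E_i(t)|/N$. Claiming $s^*$ and drawing an article uniformly from $\E_i(s^*)$ is diligent.

\begin{lemma}\label{key}
Let $\sigma_1^*,\dots,\sigma_I^*$ be diligent. For every $m\in M(s^*)$,
\begin{equation}\label{eq:key}
\sum_{i\in\mathcal I}\big[U_i(\sigma_i^*,m_{-i})-U_i(m)\big]\ \ge\ (L-1)\cdot\one\{\text{some claim in $m$ is a lie}\}.
\end{equation}
\end{lemma}

\begin{proof}
For all $i$ and $j$, including $i=j$, let
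\[
a_{ij}=|\E_j(s_i)\setminus\E_j(s^*)|,\qquad o_{ij}=|\E_j(s^*)\setminus\E_j(s_i)|,\qquad x_{ij}=\one\{a_{ij}+o_{ij}>0\}.
\]
We bound the contribution of each transfer to the left side of \eqref{eq:key}. Sums over $i\neq j$ run over ordered pairs.

At $m$, the transfers $\tau^1_{ij}$ sum to zero. When $j$ switches to $\sigma_j^*$, he is never refuted, and he refutes $s_i$ with probability at least $o_{ij}/N$. So $\tau^1$ contributes at least $6L\sum_{i\ne j}o_{ij}$.

When $i$ switches, $\tau^2_{ij}$ changes by $3L(|\E_j(s_i)|-|\E_j(s^*)|)=3L(a_{ij}-o_{ij})$. So $\tau^1$ and $\tau^2$ together contribute at least
\[
3L\sum_{i\ne j}(a_{ij}+o_{ij})\ \ge\ 3L\sum_{i\ne j}x_{ij}.
\]

When $i$ switches, $\tau^3_{ij}$ changes by $L(\one\{\E_i(s_i)\ne\E_i(s_j)\}-x_{ji})$. This is at least $L(x_{ii}-2x_{ji})$, because $x_{ii}\le\one\{\E_i(s_i)\ne\E_i(s_j)\}+x_{ji}$. So $\tau^3$ contributes at least $L\sum_ix_{ii}-2L\sum_{i\ne j}x_{ij}$.

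In total, the transfers contribute at least $L\sum_{i}\sum_jx_{ij}$. This is nonnegative, and it is at least $L$ if some claim is a lie. Only agent 1's switch can change the outcome. It costs him at most $1$, and by measurability it costs him nothing if no claim is a lie.
\end{proof}

Let $\mu$ be a coarse correlated equilibrium. Each bracket in \eqref{eq:key} has nonpositive expectation under $\mu$. Since $L>1$, lies have probability zero. Hence the outcome is $f(s^*)$ and all transfers are zero. This proves Theorem \ref{main}.

\subsection{Discussion}

First, every diligent profile $\sigma^*$ is a Nash equilibrium, for every $v$. To see this, fix $m_i$ and average \eqref{eq:key} over $m_{-i}$ drawn from $\sigma^*_{-i}$. The terms of the agents $j\ne i$ vanish, which leaves $U_i(\sigma^*)\ge U_i(m_i,\sigma^*_{-i})$. Under normality, the pure message $(s^*,E_i^*(s^*))$ is diligent. So in the setting of BCS, our mechanism retains their truthful pure equilibrium.

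Second, the mechanism tolerates small departures from equilibrium. If under $\mu$ no agent gains more than $\eta$ by switching to $\sigma_i^*$, then \eqref{eq:key} bounds the probability of a lie by $I\eta/(L-1)$. This covers the empirical play of learners whose average external regret is at most $\eta$. It also covers equilibria in which articles carry costs in $[0,\eta]$ that the designer does not know.

\subsection{The Role of Randomization}

In the example, no mechanism can implement $f$ and always have a pure equilibrium. With state-independent utilities, a pure equilibrium at $s^{ab}$ uses an article that is available at $s^a$ or at $s^b$, and it remains an equilibrium there. This is the argument of \citet{KT2012}. For hard evidence and state-independent preferences, their necessary condition reads as follows.

\begin{definition}
An SCF $f$ is evidence-monotonic if there is a selection $e$ such that $f(t)=f(s)$ whenever $e_i(t)\in\E_i(s)\subseteq\E_i(t)$ for all $i$.
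\end{definition}

\begin{theorem}\label{pure}
Let $I\ge3$. An SCF is Nash-implemented by a mechanism which has a pure equilibrium for every $v$ and $s$ if and only if it is evidence-monotonic. In that case, the mechanism can be taken to be deterministic and direct.
\end{theorem}

The proof is in Appendix \ref{app:pure}.

\subsection{Budget Balance}\label{sec:BB}

A mechanism is \emph{balanced} if $\sum_i\tau_i(m)=0$ for every $m\in M$. For two agents we need the following condition.
\begin{quote}
\textbf{Condition (B).} $f(s)=f(t)$ whenever $\E_1(s)\subseteq\E_1(t)$ and $\E_2(t)\subseteq\E_2(s)$.
\end{quote}
This restates the condition for renegotiation-proof contracts in Theorem 5 of BCS, whose proof of sufficiency uses normality.

\begin{theorem}\label{balance}
An SCF is Nash-implemented by a balanced mechanism if and only if it is measurable (when $I\ge3$) or satisfies Condition (B) (when $I=2$). In either case, a balanced deterministic direct mechanism implements it in coarse correlated equilibrium.
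\end{theorem}

The proof is in Appendix \ref{app:BB}.

\section{Implementation with Small Transfers}\label{sec:small}

Say that $f$ is \emph{implementable with arbitrarily small transfers} if, for every $\varepsilon>0$, it is Nash-implemented by a mechanism with $|\tau_i(m)|\le\varepsilon$ for all $i$ and $m$. Lotteries are allowed throughout this section.

\subsection{Direct Mechanisms}

\begin{definition}
An SCF $f$ is self-evident if $f(s)=f(t)$ whenever $\E_i(s)\cap\E_i(t)\ne\emptyset$ for all $i$.
\end{definition}

A self-evident SCF needs no transfers. The designer picks any state consistent with the articles presented and applies $f$. If every agent can stay silent, only constant SCFs are self-evident.

\begin{theorem}\label{lower}
Suppose that $f$ is not self-evident and is Nash-implemented by a mechanism with $n=|M|$ message profiles. Then $\max_{i,m}|\tau_i(m)|>(7n)^{-In}$. If the mechanism is deterministic, then $\max_{i,m}|\tau_i(m)|>(7n)^{-I}$.
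\end{theorem}

The proof considers agents who all prefer a wrong outcome. Without transfers, the profile that maximizes the chance of a wrong outcome is an equilibrium. This alone proves nothing, since arbitrarily small transfers can destroy an equilibrium that is not strict. The next lemma shows that they cannot destroy all the bad equilibria.

\begin{lemma}\label{common}
Consider an $I$-player game with at most $n$ action profiles, $n\ge2$, and payoffs $w(m)+\tau_i(m)$. Suppose that $0\le w\le1$ and $w(m^*)\ge1/2$ for some profile $m^*$. Suppose also that $|\tau_i|\le(7n)^{-In}$ for all $i$, or else that $w$ takes values in $\{0,1\}$ and $|\tau_i|\le(7n)^{-I}$ for all $i$. Then the game has a Nash equilibrium $\sigma$ with $w(\sigma)>0$.
\end{lemma}

\begin{proof}
For $c>0$, let $J(c)=[c/n,\ (6n)^Ic/n]$. The $n$ intervals obtained from $c=(7n)^{-Ik}$, $k=1,\dots,n$, are disjoint and lie in $(0,1/2)$. The function $w$ takes at most $n-1$ values below $1/2$. So we can fix one such $c$ for which $J(c)$ contains no value of $w$. If $w$ takes values in $\{0,1\}$, we take $k=1$. In both cases $|\tau_i|\le c<2^{-I-1}$.

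Let $\delta(\sigma)\in[0,1/2]$ be continuous in the mixed profile $\sigma$, equal to $1/2$ when $w(\sigma)\le c$, and equal to $0$ when $w(\sigma)\ge2c$. By Kakutani's theorem, there is a profile $\sigma$ such that, for every $i$,
\[
\sigma_i=\delta(\sigma)\,m_i^*+(1-\delta(\sigma))\,\rho_i,
\]
where $\rho_i$ is a mixed best reply to $\sigma_{-i}$. It suffices to show that $w(\sigma)\ge2c$, for then $\delta(\sigma)=0$ and $\sigma$ is the required equilibrium.

If $w(\sigma)\le c$, then $m^*$ has probability at least $2^{-I}$. So $w(\sigma)\ge2^{-I-1}>c$, a contradiction.

Suppose that $c<w(\sigma)<2c$. Since $w\ge0$ and $\delta\le1/2$, we have $w(\rho_i,\sigma_{-i})\le2w(\sigma)\le4c$. Since $\rho_i$ is a best reply and $|\tau_i|\le c$, it follows that $w(m_i,\sigma_{-i})\le6c$ for every $i$ and $m_i$. Choose a profile $m$ with $z:=\sigma(m)w(m)\ge c/n$. For each $i$,
\[
z\le\sigma_i(m_i)\,w(m_i,\sigma_{-i})\le6c\,\sigma_i(m_i),
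\]
so $\sigma(m)\ge(z/6c)^I$. Therefore
\[
\frac cn\ \le\ w(m)=\frac z{\sigma(m)}\ \le\ 6c\Big(\frac{6c}z\Big)^{I-1}\le\ \frac{(6n)^Ic}n .
\]
Thus $w(m)\in J(c)$, contrary to the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
There are states $s,t$ with $f(s)\ne f(t)$ and a profile $m^*\in M(s)\cap M(t)$. The lottery $g(m^*)$ gives probability at most $1/2$ to one of these two outcomes, say $f(s)$. Let $v_i(a,\cdot)=\one\{a\ne f(s)\}$ for every $i$, and let $w(m)$ be the probability that $g(m)$ differs from $f(s)$. We have $n\ge2$ because $f$ is not constant. If the stated bound failed, Lemma \ref{common} would give an equilibrium at $s$ with $w(\sigma)>0$, contrary to implementation.
\end{proof}

\begin{corollary}\label{cor}
The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is self-evident;
\item[(ii)] $f$ is implementable with arbitrarily small transfers by direct mechanisms;
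\item[(iii)] a single finite mechanism Nash-implements $f$ for all bounded real-valued utility functions, with no common bound imposed on them.
\end{enumerate}
\end{corollary}

\begin{proof}
We have seen that (i) implies (ii) and (iii). All direct mechanisms have the same $n$, so (ii) implies (i) by Theorem \ref{lower}. Under (iii), divide the transfers by any $\Lambda>0$. This has the same effect on equilibria as multiplying utilities by $\Lambda$, so the mechanism still implements $f$. For large $\Lambda$, Theorem \ref{lower} gives (i).
\end{proof}

\subsection{Indirect Mechanisms}

We now let the message space grow as the transfers shrink. For two agents we need the following condition.
\begin{quote}
\textbf{Condition (D).} There is a selection $e$ such that $f(s)=f(t)$ whenever $e_1(s)\in\E_1(t)$ and $e_2(t)\in\E_2(s)$.
\end{quote}
Imagine a debate in which agent 1 argues for $s$ by presenting $e_1(s)$ and agent 2 argues for $t$ by presenting $e_2(t)$. Condition (D) says that if the outcome is at stake, at least one of them refutes the other.

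\begin{theorem}\label{small}
(a) If $I\ge3$, an SCF is implementable with arbitrarily small transfers if and only if it is measurable. The transfers can also be balanced.

(b) If $I=2$, an SCF is implementable with arbitrarily small transfers if and only if it satisfies Condition (D).
\end{theorem}

Condition (D) implies Condition (B). Under normality they coincide, as one sees by selecting the tightest articles. In general (D) is stronger. For instance, if the buyer in Section \ref{sec:example} is given the same endowments as the supplier, then (B) holds and (D) fails.

Both parts use the device of \citet{AM1992,AM1994}, which splits the outcome into many rounds and fines the first agent to deviate. With three agents, the mechanism of Theorem \ref{main} can elicit the state without affecting the outcome, and the rounds are decided by vote. With two agents there is no majority, so evidence has to settle disagreements. An agent who changes his single article may then change the outcome of every round, and a small transfer cannot compensate him for that. We handle this by letting one agent waive the effect of his refutation and letting the other accept proposals selectively. The proof is in Appendix \ref{app:small}.

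\section{Related Literature}\label{sec:lit}

The closest work is BCS, whose theorems we cite by their numbers in the arXiv version. Theorem \ref{main} removes normality from their Theorem 1 and covers all coarse correlated equilibria. Theorems \ref{balance} and \ref{small}(a) remove normality from their results on budget balance and small transfers, and the necessity of Condition (B) is their argument. Their result on small transfers needs three agents, so Theorem \ref{small}(b) goes beyond it even under normality.

Without normality, Theorem 7 of BCS states that a distinguishability condition is necessary and sufficient for implementation. Its necessity part is taken from \citet{KT2012}, where it concerns pure equilibria. Our example fails that condition, since nobody can refute $s^{ab}$ and no single article refutes both $s^a$ and $s^b$. So the necessity statement requires that a pure equilibrium exist, which Definition \ref{def:impl} does not demand. Theorem \ref{pure} treats that stronger requirement.

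Normality comes from \citet{LS1995} and \citet{BW2007}. \citet{BL2012} dispense with it by using sequential moves, subgame perfection and large transfers. Their Nash implementation result uses small transfers, together with normality, three agents and an integer game, a device criticized by \citet{J1992}. Corollary \ref{cor} shows that no finite mechanism can replace the integer game unless the designer knows a bound on utilities. \citet{BC2022} allow endowments to be random and privately observed, and they maintain normality. \citet{BCS2025} study implementation in correlated equilibrium, using preference variation instead of evidence.

Several parts of our main mechanism have precedents. The refutation prize and the cross-check $\tau^3$ are from BCS, and related cross-checks appear in \citet{CKSX2022}. A charge on the number of articles attributed to others appears in Theorems 6 and 7 of BCS, where it is triggered by disagreement or missing support. We keep the charge always in force and offset it by a credit that the payer cannot affect, as \citet{BC2022} do with scoring rules. Summing the gains from fixed deviations, as in Lemma \ref{key}, is familiar from the smoothness method of \citet{R2015}.

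\section{Conclusion}

Measurability characterizes direct implementation for every hard evidence structure. Limits on how much evidence can be presented therefore do not shrink the set of implementable rules, provided that agents may randomize and transfers are unrestricted. A limit on transfers does matter: the designer must give up direct mechanisms, and with two agents she must also restrict the rule.

Three questions remain open. We do not know whether Theorem \ref{pure} holds for two agents. We do not know the optimal rate in Theorem \ref{lower}. Finally, with unknown evidentiary costs and without normality we obtain only approximate implementation, whereas BCS obtain exact implementation under normality.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{pure}}\label{app:pure}

For necessity, take constant utilities and let $e(t)$ be the articles presented in a pure equilibrium at $t$. If $e_i(t)\in\E_i(s)\subseteq\E_i(t)$ for all $i$, the same profile is an equilibrium at $s$. So $f(s)=f(t)$.

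For sufficiency, let $e$ be given by evidence monotonicity. We use a direct mechanism with outcome $f(s_1)$. Agents 2 and 3 are \emph{monitors}. For a monitor $i$, let $i'$ be the other monitor. For each $j\ne i$, we use the following terms.
\begin{itemize}
\item Monitor $i$ \emph{disputes} the account $(i,j)$ if $\E_j(s_i)\ne\E_j(s_1)$. He \emph{dissents} if he disputes some account.
\item The account $(i,j)$ is \emph{open} if $E_j\ne e_j(s_1)$ or $i'$ dissents. This does not depend on $m_i$.
\item Monitor $i$ \emph{overstates} if $\E_{i'}(s_i)\not\subseteq\E_{i'}(s_1)$.
\end{itemize}
There are four transfers.
\begin{enumerate}
\item[(a)] Each agent pays $4IN^2$ to every other agent who refutes his claim.
\item[(b)] For each open account $(i,j)$, monitor $i$ receives $|\E_j(s_1)|-|\E_j(s_i)|$.
\item[(c)] A monitor who overstates pays $1$.
\item[(d)] Agent 1 pays $2$ if both monitors dissent, or a monitor overstates, or one of the accounts $(2,3)$ and $(3,2)$ is open and disputed.
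\end{enumerate}

We first check that the profile $(s,e_j(s))_{j\in\mathcal I}$ is an equilibrium at $s$. No deviator can earn a positive transfer, since nobody can refute $s$ and a monitor cannot open his own accounts. Only agent 1 can change the outcome, and doing so does not pay if it triggers (d). Suppose that he claims $t$ and escapes (d). Some monitor $i'$ does not dissent, so $\E_j(t)=\E_j(s)$ for $j\ne i'$. Monitor $i$ does not overstate, so $\E_{i'}(s)\subseteq\E_{i'}(t)$. Either these two sets are equal, or the account $(i,i')$ is not open and $e_{i'}(t)=e_{i'}(s)$. In both cases, evidence monotonicity gives $f(t)=f(s)$.

Now fix any Nash equilibrium at $s^*$.

\begin{claim}\label{p1}
Every claim $s_i$ used in equilibrium satisfies $\E_j(s^*)\subseteq\E_j(s_i)$ for all $j\ne i$.
\end{claim}

\begin{proof}
Otherwise some agent $j$ can earn a positive expected prize. His article affects his own payoff only through prizes, so every article he uses earns a positive expected prize. One of these articles has probability at least $1/N$, and it refutes a claim used by some other agent. By switching that claim to $s^*$, this agent saves at least $4IN$ in expectation. The rest of his payoff changes by at most $\max\{3,(I-1)N+1\}<4IN$, a contradiction.
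\end{proof}

\begin{claim}\label{p2}
Monitors never overstate. If the account $(i,j)$ is open with positive probability, then monitor $i$ is always accurate about $j$.
\end{claim}

\begin{proof}
By Claim \ref{p1}, switching to the claim $s^*$ weakly raises each of a monitor's transfers under (b) and removes any fine under (c). It has no other effect on his payoff. If either assertion failed, the switch would be strictly profitable.
\end{proof}

\begin{claim}\label{p3}
No account is both open and disputed at any profile in the support.
\end{claim}

\begin{proof}
Suppose that $(i,j)$ is open and disputed at $m$. By Claim \ref{p2}, $i$ is always accurate about $j$, so the claim $s_1$ in $m$ is not. Since $i$ dissents at $m$, monitor $i'$ is always accurate about everyone other than himself. Moreover, $i$ is always accurate about $i'$. This is clear if $j=i'$. If $j\ne i'$, it holds because $i'$ then dissents at $m$. It follows that agent 1 would never pay (d) if he claimed $s^*$, whereas he does pay it at $m$.

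If he pays (d) with probability one after sending $m_1$, then switching to $s^*$ is profitable. Otherwise, take a profile $(m_1,\tilde m_{-1})$ in the support at which he does not pay it. There $i$ still disputes $(i,j)$, so $i'$ does not dissent. Hence $s_1$ is accurate about everyone except $i'$, and $j=i'$. The account $(i,i')$ is then not open, so $e_{i'}(s_1)\in\E_{i'}(s^*)$. By Claim \ref{p1} and evidence monotonicity, $f(s_1)=f(s^*)$. So switching to $s^*$ is again profitable.
\end{proof}

Take any profile in the support. By Claim \ref{p3}, some monitor $i$ does not dissent, and by the three claims all transfers are zero. Claim \ref{p1} gives $\E_j(s^*)\subseteq\E_j(s_1)$ for $j\ne1$, and also $\E_1(s^*)\subseteq\E_1(s_i)=\E_1(s_1)$. For each $j$, either $E_j=e_j(s_1)$ or some account on $j$ is open. In the latter case, $s_1$ is accurate about $j$ by Claims \ref{p2} and \ref{p3}. In both cases $e_j(s_1)\in\E_j(s^*)$. Evidence monotonicity gives $f(s_1)=f(s^*)$. \qed

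\subsection{Proof of Theorem \ref{balance}}\label{app:BB}

Let $I\ge3$. Necessity follows from Theorem \ref{main}. For sufficiency, take the mechanism of Section \ref{sec:mech} and have each $\tau_{ij}$ paid by a fixed third agent. Since $\tau_{ij}$ depends only on $m_i$ and $m_j$, no bracket in \eqref{eq:key} changes. The proof of Theorem \ref{main} applies as it stands.

Let $I=2$, and suppose that a balanced mechanism Nash-implements $f$. Take $s,t$ with $\E_1(s)\subseteq\E_1(t)$ and $\E_2(t)\subseteq\E_2(s)$. Let $v_1(a,\cdot)=\one\{a=f(s)\}$ and $v_2=1-v_1$. The game is constant-sum, and its value to agent 1 at $s$ is $1$. At $t$, agent 1 has weakly more messages and agent 2 has weakly fewer, so the value is at least $1$. By implementation this value is $\one\{f(t)=f(s)\}$. Hence $f(t)=f(s)$.

Conversely, assume Condition (B). We use a direct mechanism with outcome $f(s_1)$. If $f(s_1)=f(s_2)$, there are no transfers. Otherwise, (B) says that some agent $i$, with opponent $j$, has $\E_i(s_i)\not\subseteq\E_i(s_j)$. Call the lowest-numbered such agent the \emph{challenger}. He pays $2$ to his opponent, and receives $4N$ from him if he refutes the opponent's claim.

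Suppose that $i$ plays a diligent strategy and $f(s_j)\ne f(s^*)$. If $i$ is the challenger, his expected transfer is at least $4N/N-2=2$. If $j$ is the challenger, $i$ receives exactly $2$. If instead $f(s_j)=f(s^*)$, he receives $0$. The transfers at any $m$ sum to zero, so
\[
\sum_{i=1}^2\big[U_i(\sigma_i^*,m_{-i})-U_i(m)\big]\ \ge\ 2\sum_{j=1}^2\one\{f(s_j)\ne f(s^*)\}-\one\{f(s_1)\ne f(s^*)\}.
\]
Taking expectations shows that $f(s_1)=f(s_2)=f(s^*)$ with probability one in every coarse correlated equilibrium. \qed

\subsection{Proof of Theorem \ref{small}}\label{app:small}

Let $F=f(S)$. Both mechanisms below have $K$ \emph{rounds}. The entries for all rounds are submitted at once, and the designer draws one round uniformly and carries out its outcome.

\subsubsection{Three or More Agents}

Necessity follows from Theorem \ref{main}. For sufficiency, agent $i$ sends $(s_i,E_i)$ and votes $b_i^1,\dots,b_i^K\in F$. The outcome of round $k$ is $b$ if at least $I-1$ agents vote for $b$ in that round, and it is $b_1^k$ otherwise.

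Take $\tau_{ij}$ from Section \ref{sec:mech}, and choose $\delta>0$ with $\delta|\tau_{ij}|\le1/K$ for all pairs. For each $j\ne i$, agent $i$ receives $\delta\tau_{ij}$ and pays two fines. He pays $1/K^2$ for each $k$ with $b_i^k\ne f(s_j)$. He pays $1/K$ once if there is a $k$ such that $b_i^k\ne f(s_j)$ and $b_j^l=f(s_j)$ for all $l<k$. These amounts depend only on $m_i$ and $m_j$, and we let a fixed third agent be the counterparty to them. The mechanism is balanced, and no agent's transfer exceeds $3I^2/K$ in absolute value.

Fix a Nash equilibrium at $s^*$. The pair $(s_i,E_i)$ affects $i$'s own payoff only through $\delta\sum_{j\ne i}\tau_{ij}$. By Lemma \ref{key} with constant utilities, nobody lies. So $f(s_j)=f(s^*)$ for all $j$, and every $\tau_{ij}$ is zero.

Suppose that some message used in equilibrium contains a vote other than $f(s^*)$. Let $k$ be the earliest round in which this happens, and let $m_i$ be such a message. When $i$ sends $m_i$, he pays the fine $1/K$ for every $j$. Changing $b_i^k$ to $f(s^*)$ saves him $(I-1)/K^2$ and raises no fine. If all others vote for $f(s^*)$ in round $k$, the outcome is unchanged. If some $j$ does not, then $i$ loses at most $1/K$ from the outcome and saves the fine $1/K$ for that $j$. So the change is profitable, a contradiction. Hence all votes are $f(s^*)$ and all transfers are zero. Taking $K$ large proves part (a).

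\subsubsection{Two Agents: Necessity}

Take an implementing mechanism with transfers bounded by $\varepsilon<1/(2N)$. For each $s$, let $\sigma^s$ be an equilibrium at $s$ when both agents have the utility $\one\{a\ne f(s)\}$. Equilibrium payoffs are zero. So if one agent plays his part of $\sigma^s$ and the other sends any message available at $s$, the outcome differs from $f(s)$ with probability at most $\varepsilon$. Let $e_i(s)$ be an article that $\sigma_i^s$ presents with probability at least $1/N$.

Suppose that $e_1(s)\in\E_1(t)$ and $e_2(t)\in\E_2(s)$. Draw $m_1$ from $\sigma_1^s$ conditional on the article $e_1(s)$. Independently, draw $m_2$ from $\sigma_2^t$ conditional on the article $e_2(t)$. Since $m_2$ is available at $s$ and the conditioning event for $m_1$ has probability at least $1/N$, the outcome differs from $f(s)$ with probability at most $N\varepsilon<1/2$. Likewise, it differs from $f(t)$ with probability less than $1/2$. So $f(s)=f(t)$, and Condition (D) holds.

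\subsubsection{Two Agents: The Mechanism}

Let $e$ be given by Condition (D). Fix $\alpha\in(0,1/2]$ with $2\alpha\le\varepsilon$, and an integer $K>10400N/\alpha^5$.

Agent 1 sends an article $E_1$. For each round $k$, he also sends a \emph{proposal} $b^k\in F$ and a \emph{waiver} $W^k\subseteq S$. Agent 2 sends a claim $t\in S$ and an article $E_2$. For each round $k$, he also sends a \emph{veto set} $Y^k\subseteq F$.

If $E_2\ne e_2(t)$, the outcome of round $k$ is $b^k$, agent 2 pays $\alpha$ to the designer, and there are no other transfers. The remaining rules apply when $E_2=e_2(t)$. The outcome of round $k$ is
\[
\begin{cases}
f(t)&\text{if $b^k\in Y^k$ and $t\in E_1\cup W^k$,}\\
b^k&\text{otherwise.}
\end{cases}
\]
Thus a veto takes effect unless agent 1 refutes $t$ and does not waive the refutation. If $E_1$ refutes $t$, agent 2 pays a prize $\alpha$ to agent 1, whatever the waivers. The table defines when an agent \emph{complies} in round $k$.
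\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & Agent 1 complies & Agent 2 complies & Outcome if either complies\\ \hline
$t\in E_1$ & $b^k=f(t)$ & $Y^k=F$ & $f(t)$\\ \hline
$t\notin E_1$ & $t\notin W^k$ & $Y^k=\emptyset$ & $b^k$\\ \hline
\end{tabular}
\end{center}
For each round in which he does not comply, an agent pays a \emph{round fine}. It is $1/K^2$ for agent 2 when $t\in E_1$, and $\alpha/(4K)$ in all other cases. In addition, an agent pays $1/K$ once if there is a round in which he does not comply and before which the other agent always complies.

An agent's fines total at most $\alpha/2$. When $t\in E_1$, agent 2's fines total at most $2/K<\alpha/2$. All transfers are therefore bounded by $\varepsilon$.

\begin{observation}\label{obs}
Fix a profile with $E_2=e_2(t)$. An agent who changes only his round-$k$ entries loses at most $3/K$. If both agents comply before round $k$, and the change takes him from noncompliance to compliance in round $k$, then he gains at least his round fine.
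\end{observation}

\begin{proof}
The change affects one round's outcome, one round fine, and the one-time fine. Each is worth at most $1/K$. In the second situation, the agent was already paying the one-time fine, and he saves the round fine. If the other agent complies in round $k$, the outcome is unchanged. If not, the agent loses at most $1/K$ from the outcome and saves the one-time fine.
\end{proof}

\subsubsection{Two Agents: Proof of Implementation}

Fix a Nash equilibrium at $s^*$. All probabilities refer to this equilibrium. A message with $E_2\ne e_2(t)$ is strictly dominated by sending $(s^*,e_2(s^*))$ with empty veto sets. So $E_2=e_2(t)$ with probability one.

Call a claim $t$ \emph{right} if $f(t)=f(s^*)$ and \emph{wrong} otherwise. Call it \emph{refutable} if some article in $\E_1(s^*)$ refutes it. By Condition (D), the article $e_1(s^*)$ refutes every wrong claim used in equilibrium. Let
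\[
q=\Pr(t\text{ is right and }t\notin E_1),\qquad \pi=\Pr(t\text{ is refutable}).
\]

\begin{claim}\label{s1}
$q\le2/(K\alpha)$.
\end{claim}

\begin{proof}
Take a message of agent 2 with a right claim $t$. Each round yields either $b^k$ or $f(s^*)$. He could instead send $(s^*,e_2(s^*))$ and veto exactly the proposals that he finds worse than $f(s^*)$. This gives him the better of the two outcomes in every round. He would pay no prize, and fines of at most $2/K$. So every right claim that he uses is refuted with probability at most $2/(K\alpha)$.
\end{proof}

\begin{claim}\label{s2}
For every $E\in\E_1(s^*)$, we have $\Pr(t\in E_1\setminus E)\le(4/\alpha)\Pr(t\in E\setminus E_1)$.
\end{claim}

\begin{proof}
In each of agent 1's messages, replace $E_1$ by $E$ and each $W^k$ by $W^k\cup E_1$. If $t$ lies in both articles or in neither, his payoff is unchanged. If $t\in E_1\setminus E$, the waivers keep the outcome unchanged. He then wins the prize and his fines rise by at most $\alpha/2$, so he gains at least $\alpha/2$. If $t\in E\setminus E_1$, he loses at most $1+\alpha+\alpha/2\le2$. The inequality follows because the deviation is not profitable.
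\end{proof}

\begin{claim}\label{s3}
Every claim used in equilibrium is unrefuted with probability at least $\alpha/16$.
\end{claim}

\begin{proof}
Suppose that this fails for $t$. Consider agent 2's equilibrium messages with claim $t$, and agent 1's equilibrium messages whose article refutes $t$. We first show that all of them comply in every round, in the sense of the second row of the table. If not, let $k$ be the earliest round in which one of them fails to comply.

If that message is agent 1's, he can delete $t$ from $W^k$. This has no effect against other claims, and by Observation \ref{obs} it gains strictly against $t$. If the message is agent 2's, he can set $Y^k=\emptyset$. He is refuted with probability above $3/4$, so by Observation \ref{obs} his expected gain exceeds
\[
\frac34\cdot\frac\alpha{4K}-\frac\alpha{16}\cdot\frac3K=0 .
\]
Both cases contradict equilibrium.

So agent 2 has empty veto sets whenever he claims $t$, and he pays an expected prize above $\alpha/2$. Sending $(s^*,e_2(s^*))$ with empty veto sets gives the same outcome and costs at most $2/K$, a contradiction.
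\end{proof}

\begin{claim}\label{s4}
$\pi\le325Nq/\alpha^3$. In particular, $\pi<\alpha/16$.
\end{claim}

\begin{proof}
Claim \ref{s2} with $E=e_1(s^*)$ gives $\Pr(t\text{ is wrong and }t\in E_1)\le4q/\alpha$. By Claim \ref{s3}, $\Pr(t\text{ is wrong})\le64q/\alpha^2$. So $\Pr(t\notin E_1)\le q+64q/\alpha^2\le65q/\alpha^2$. For any $E\in\E_1(s^*)$, Claim \ref{s2} now gives
\[
\Pr(t\notin E)\le(1+4/\alpha)\Pr(t\notin E_1)\le325q/\alpha^3 .
\]
Summing over $E\in\E_1(s^*)$ proves the first assertion. The second follows from Claim \ref{s1} and the choice of $K$.
\end{proof}

\begin{claim}\label{s5}
Agent 1 always proposes $f(s^*)$. Whenever agent 2's claim is not refutable, all his veto sets equal $F$.
\end{claim}

\begin{proof}
Consider all of agent 1's equilibrium messages, and those of agent 2 whose claims are not refutable. These claims are right and are never refuted. So against each other, these messages comply in round $k$ exactly when $b^k=f(s^*)$ and $Y^k=F$, respectively. Suppose that one of them fails to comply, and let $k$ be the earliest round in which this happens.

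If the message is agent 2's, setting $Y^k=F$ gains at least $1/K^2$, by Observation \ref{obs}. If it is agent 1's, setting $b^k=f(s^*)$ gains at least $(1-\pi)\alpha/(4K)-3\pi/K$, which is positive by Claim \ref{s4}. Both cases contradict equilibrium.
\end{proof}

By Claim \ref{s5}, every right claim leads to $f(s^*)$ in every round. Agent 2 can get this outcome at no cost by sending $(s^*,e_2(s^*))$ with all veto sets equal to $F$. So the right claims that he uses are never refuted, that is, $q=0$. Claim \ref{s4} then gives $\pi=0$. By Claim \ref{s5}, both agents comply in every round. Hence the outcome is $f(s^*)$ and all transfers are zero. This proves part (b). \qed

\end{document}
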